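\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Quintic trinomials]{Quintic trinomials, root numbers and $2$-isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The trinomials $x^5+ax+b$ that define a quintic field $K$ correspond to the rational points on a genus four curve $C_K$. Patsolic and Rouse mapped $C_K$ to an elliptic curve over a field of degree $10$, and found the root number of that curve under hypotheses on the Galois group and the ramification of $K$. We determine this root number, and that of the Jacobian of $C_K$, for every $K$. We also replace their field of degree $10$ by $K$, and their map to $\P^1$ of degree $60$ by one of degree $10$. Both are optimal. Finally, we show that infinitely many quintic fields are defined by seven inequivalent trinomials, and that almost all are defined by none.
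\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

In 1786, Bring showed that a quintic can be put in the form $x^5+ax+b$ after adjoining square roots and cube roots to the ground field. Hermite \cite{Hermite} solved this form with modular functions in 1858, and Klein \cite{Klein} related his solution to the icosahedron. If no radicals are adjoined, Bring's reduction becomes a Diophantine problem: given a quintic field $K$, find the irreducible trinomials $x^5+ax+b\in\Q[x]$ that define it. We count these up to the equivalence $(a,b)\sim(\lambda^4a,\lambda^5b)$, $\lambda\in\Q^\times$. When $a\ne0$, the class is determined by $t=a^5/b^4$.

Spearman and Williams \cite{SW} treated pure quintic fields. The general problem was taken up by Patsolic and Rouse, whose main theorem \cite[Theorem 1]{PR} says the following. The classes of trinomials defining $K$ are the rational points on a genus four curve $C_K$. Let $L$ be a smallest field over which a defining polynomial of $K$ is a quadratic times a cubic; in general $[L:\Q]=10$. Over $L$, the curve $C_K$ is a double cover of an elliptic curve $E$, and $t:C_K\to\P^1$ factors through a map $E\to\P^1$ of degree $60$. Finally, the root number $w(E/L)$ is $1$, provided that the Galois group is $F_{20}$, $A_5$ or $S_5$ and that $2$ and $5$ are unramified in $K$.

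We remove both hypotheses, and we lower the degrees $10$ and $60$ as far as they can go. Let $D$ be the discriminant of $K$, let $G$ be the Galois group of its Galois closure, and let $J$ be the Jacobian of $C_K$. For a prime $v$ of $K$, let $e_v$ and $f_v$ be the ramification index and the residue degree. Put $\delta_K=1$ if $5D$ is a square in $\Q_2$, and $\delta_K=0$ otherwise. Put $i_K=1$ if the inertia group at $5$ is generated by one odd permutation or by a $3$-cycle, and $i_K=0$ otherwise. Define
\begin{align*}
 m_K&=\#\{v\mid2: f_v\text{ is even or }e_v=5\}+\#\{v\mid5: e_v=3\},\\
 n_K&=\#\{v\mid2: 5D\text{ is a square in }K_v\}+i_K.
\end{align*}

\begin{theorem}\label{main}
Let $K$ be any quintic field, and let $A^D/\Q$ be the elliptic curve
\[
 Dy^2=256u^3+565u^2+450u+125.
\]
\begin{enumerate}
\item There is a map $\phi:C_K\to A^D$ defined over $K$ with $t=\psi\circ\phi$, where $\psi(u,y)=u^5/(1+u)^4$ has degree $10$. It sends $C_K(\Q)$ into the trace zero subgroup of $A^D(K)$, whose rank is that of $J(\Q)$.
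\item This is best possible. If $C_K$ has a nonconstant map to a genus one curve over a number field $F$, then $5\mid[F:\Q]$. If $t$ factors over $\Qb$ through a genus one curve $Y$, then $Y\to\P^1$ has degree at least $10$.
\item If $G$ is $F_{20}$, $A_5$ or $S_5$, then
\[
 w(E/L)=(-1)^{\delta_K+m_K}.
\]
If $G$ is cyclic, then $w(E/L)=1$. If $G$ is dihedral and the quadratic subfield of the Galois closure has discriminant $D_0$, then $w(E/L)=(-1)^k\sign(D_0)$, where $k$ counts how many of the conditions $D_0\equiv5\pmod 8$ and $5\mid D_0$ hold.
\item In all cases, $w(J/\Q)=(-1)^{\delta_K+n_K}\sign(D)$.
\item For $p=3$ and $p=5$, the $p^\infty$-Selmer ranks of $E/L$ and $J/\Q$ have the parities given by these root numbers.
\end{enumerate}
\end{theorem}

\begin{remark}
If $2$ and $5$ are unramified, then $\delta_K$ and $m_K$ both have the parity of the Frobenius permutation at $2$, and we recover the result of \cite{PR}. Part 5 is a consequence of the parity theorem for elliptic curves with an isogeny \cite{Ces}. The curve $C_K$ is a twist of Bring's curve, whose elliptic quotients are well known (see \cite{BDH}, \cite{KLT} and \cite[Section 8.3.2]{Topics}). The content of parts 1 and 2 is the choice of the quotient that descends best.
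\end{remark}

Patsolic and Rouse gave a family of fields having two trinomials with $a\neq0$, and they asked whether infinitely many fields have three \cite[Section 6]{PR}. (The restriction $a\ne0$ matters, since a pure quintic field has four classes $x^5+b$.) We obtain seven.

\begin{theorem}\label{seven}
Let $c,d$ be nonzero rational numbers with $c^2+d^2=1$, and put
\begin{gather*}
 s_0=\frac{-16c^2d^2}{(c^2-d^2)^4},\qquad s_1(z)=\frac{16z^2(1-z^2)^2}{(1+z^2)^4},\\
 s_2(z)=\frac{64z(1+z)^2(1-z)^4}{(1+6z+z^2)^4}.
\end{gather*}
The seven algebras
\[
 \Q[x]/(x^5-5sx+4s),\qquad s=s_0,\ s_1(c),\ s_1(d),\ s_2(\pm c),\ s_2(\pm d),
\]
are isomorphic. This gives infinitely many quintic fields $K$ with $G=S_5$ for which the seven trinomials are inequivalent, $J(\Q)$ has rank at least $4$, and $w(J/\Q)=-1$.
\end{theorem}

\begin{remark}
The largest example in \cite{PR} is the field defined by $x^5+75x+105$, for which they list eight trinomials. The first seven on their list are those of Theorem~\ref{seven} with $(c,d)=(3/5,4/5)$. They also report Bruin's observation that elliptic curve Chabauty cannot succeed when $J(\Q)$ has rank at least $4$. Theorem~\ref{seven} shows that this happens infinitely often.
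\end{remark}

One would most like a bound for $\#C_K(\Q)$ that is independent of $K$, and we have not proved one. The bounds of \cite{Sil} and \cite{DGH} grow exponentially with the rank of $J(\Q)$, and the recent proof that Chabauty--Kim loci are finite \cite{Zehavi} does not give a uniform count. The next theorem is what we can prove with no reference to the rank. Here $H(t)$ is the maximum of the absolute values of the numerator and denominator of $t$.

\begin{theorem}\label{few}
\begin{enumerate}
\item The number of quintic fields with $G=S_5$, $|D|<X$ and $C_K(\Q)\ne\emptyset$ is $O(X/(\log X)^{11/18})$. In particular, $C_K(\Q)$ is empty for $100\%$ of quintic fields, ordered by $|D|$.
\item Let $Q$ be the product of the primes $p>5$ that exactly divide $D$, and let $\epsilon>0$. The number of classes of trinomials defining $K$ with $a\neq0$ and $H(t)\le Q^{5-\epsilon}$ is bounded in terms of $\epsilon$ alone.
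\end{enumerate}
\end{theorem}

Section 2 contains background. Parts 1 and 2 of Theorem~\ref{main} are proved in Section 3, and the other parts in Section 4. Theorem~\ref{seven} is proved in Section 5. In Section 6 we prove Theorem~\ref{few} and list some questions.

\section{Background}

Let $\Pi=1\oplus V$ be the $5$-dimensional permutation representation of $S_5$, let $\varepsilon$ be the sign character, and let $W=V\otimes\varepsilon$. The representation $W$ is absolutely irreducible and defined over $\Q$, and $\det W=\varepsilon$. The eigenvalues of a $5$-cycle on $W$ are the primitive fifth roots of unity.

Write $G_F$ for the absolute Galois group of a field $F$. Let $\sigma_1,\dots,\sigma_5$ be the embeddings $K\to\Qb$, with $\sigma_1$ the inclusion. The action on them gives a homomorphism $\pi:G_\Q\to S_5$ with image $G$, through which we view representations of $S_5$ as Artin representations. Then $\Pi=\Ind_K^\Q1$, and $\varepsilon$ is the character of $\Q(\sqrt D)$.

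Bring's curve $B\subset\P^4$ is given by $\sum x_i=\sum x_i^2=\sum x_i^3=0$. It is smooth over $\Z[1/30]$, and it is a canonical curve of genus $4$ and degree $6$ in the hyperplane $\sum x_i=0$. On $B$ we have
\[
 f(x):=\prod_i(x-x_i)=x^5+ax+b,\qquad \prod_{i<j}(x_i-x_j)^2=256a^5+3125b^4,
\]
and $t=a^5/b^4:B\to\P^1$ is the quotient by $S_5$. By adjunction, the holomorphic differentials on $B$ are the residues of $\lambda\,\Omega_0/(\sum x_i\sum x_i^2\sum x_i^3)$, where $\lambda$ is a linear form and $\Omega_0$ is the standard $4$-form. Since $\Omega_0$ transforms by $\varepsilon$, we have $H^0(B,\Omega)\cong W$.

The curve $C_K$ lies in the projective space of the $\Q$-vector space $K$, and is given by $\Tr\beta=\Tr\beta^2=\Tr\beta^3=0$. A rational point $\beta$ corresponds to the minimal polynomial of $\beta$. The linear forms $x_i=\sigma_i(\beta)$ identify $C_K$ with $B$ over $\Qb$, and $G_\Q$ permutes these forms through $\pi$.

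The root number of an elliptic curve over a number field is a product of local factors. We use the following values, due to Rohrlich \cite[Theorem 2]{Rohrlich}, in the form given in \cite[Section 2]{Ces}. The factor is $-1$ at an infinite place or a place of split multiplicative reduction. It is $1$ at a place of good or nonsplit multiplicative reduction. At a place $v\nmid6$ of potentially good reduction it is
\begin{equation}\label{local}
 (-1)^{\lfloor v(\Delta)q/12\rfloor},
\end{equation}
where $\Delta$ is the minimal discriminant and $q$ is the size of the residue field. For an elliptic curve $A/\Q$ and a self-dual Artin representation $\rho$, the root number $w(A\otimes\rho)$ is multiplicative on direct sums and is unchanged by induction.

We also use the following theorem of T.~Dokchitser, V.~Dokchitser and \v{C}esnavi\v{c}ius \cite[Theorem 1.4]{Ces}. If an elliptic curve over a number field has a rational isogeny of prime degree $p$, and its $p^\infty$-Selmer group has corank $r$, then its root number is $(-1)^r$.

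\section{The curve $C_K$}

Let $A$ be the curve $y^2=256u^3+565u^2+450u+125$. It has minimal model $y^2+xy+y=x^3+549x-2202$, with
\[
 c_4=-26375,\qquad c_6=1941875,\qquad \Delta=-2^{15}5^8.
\]
So $A$ has multiplicative reduction at $2$, which is nonsplit because $-c_6\equiv5\pmod8$. In particular it does not have complex multiplication. It has potentially good reduction at $5$, and good reduction elsewhere. It lies in the isogeny class 50A of \cite{Cremona}, and has rational isogenies of degrees $3$ and $5$.

For $1\le i\le5$, define functions on $C_K$ by
\[
 u_i=\frac{a}{x_i^4},\qquad y_i=\frac{\prod_{j<k}(x_j-x_k)}{\sqrt D\,x_i^6f'(x_i)}.
\]
Below, $H^1$ denotes $2$-adic \'etale cohomology over $\Qb$, with coefficients in $\Q_2$.

\begin{proposition}\label{map}
The pair $\phi=(u_1,y_1)$ is a map $C_K\to A^D$ defined over $K$, and $t=\psi\circ\phi$. As representations of $G_\Q$,
\begin{equation}\label{H1}
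 H^1(C_K)\cong W\otimes H^1(A).
\end{equation}
Moreover, $J\times A^D$ is isogenous over $\Q$ to $\Res_{K/\Q}A^D$.
\end{proposition}

\begin{proof}
Write $u=u_1$. From $f(x_1)=0$ we get $b=-x_1^5(1+u)$, so $t=u^5/(1+u)^4$. Also $f'(x_1)=x_1^4(u+5)$. The formula for the discriminant of $f$ and the identity
\[
 256u^5+3125(1+u)^4=(u+5)^2(256u^3+565u^2+450u+125)
\]
show that $\phi$ maps to $A^D$. The group $G_K$ fixes both $x_1$ and $\prod_{j<k}(x_j-x_k)/\sqrt D$, so $\phi$ is defined over $K$.

The same formulas without $\sqrt D$ give a map $B\to A$ over $\Q$. Its degree is $120/10=12$ and it is invariant under $A_4$, so $A=B/A_4$. As a representation of $S_5$, the space $H^1(B)$ is two copies of $W$. Since $S_5$ acts on $B$ over $\Q$, we have $H^1(B)=W\otimes M$, where $S_5$ acts on the first factor and $G_\Q$ on the second. As $W^{A_4}$ is a line, $M\cong H^1(A)$. Twisting by $\pi$ gives \eqref{H1}.

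Finally, $\Pi\otimes\varepsilon=W\oplus\varepsilon$, so the last claim follows from \eqref{H1} and Faltings's isogeny theorem \cite{Faltings}.
\end{proof}

\begin{proof}[Proof of parts 1 and 2 of Theorem~\ref{main}]
We begin with part 2. A nonconstant map to a genus one curve over $F$ gives a $2$-dimensional $G_F$-stable subspace of $W\otimes H^1(A)$. Because $A$ has no complex multiplication, $H^1(A)$ is absolutely irreducible on every open subgroup of $G_\Q$. Hence the subspace is $W'\otimes H^1(A)$, where $W'\subset W\otimes\Q_2$ is a $G_F$-stable line. A $5$-cycle has no eigenvalue in $\Q_2$, so $\pi(G_F)$ contains no $5$-cycle. Thus $5$ divides $[G:\pi(G_F)]$, which divides $[F:\Q]$.

If $t$ factors through $Y$, then $Y=B/H$ for a subgroup $H\subset S_5$, and $Y$ has genus $\dim W^H$. If this genus is one, then $H$ contains no $5$-cycle, so it is conjugate to a subgroup of $S_4$ or of $S_2\times S_3$. Since $W^{S_4}=0$, we get $\#H\le12$, and $Y\to\P^1$ has degree at least $10$.

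For part 1, the claim about ranks follows from the isogeny in Proposition~\ref{map}. The conjugates of $\phi$ are the maps $\phi_i=(u_i,y_i)$, and it remains to show that $\sum\phi_i=0$ in the group law of $A^D$. This sum is defined over $\Q$, so by part 2 it is a constant in $A^D(\Q)$. A transposition of the coordinates permutes the $\phi_i$ and negates each of them, so the constant is $2$-torsion. The cubic defining $A^D$ is irreducible modulo $3$, so the constant is zero.
\end{proof}

\begin{remark}
There is a converse. Suppose $R=(u,y)\in A^D(K)$ has trace zero and $t=\psi(R)\in\P^1(\Q)$. If $u$ is rational, then so is $R$, and $5R=0$. Otherwise $-u/(1+u)$ generates $K$ and is a root of $x^5+tx+t$.
\end{remark}

\section{The root numbers of $E/L$ and $J$}

Let $\tau$ be the involution of $C_K$ that exchanges $x_1$ and $x_2$. The field $L$ of \cite{PR} is the fixed field of $\pi^{-1}(S_2\times S_3)$, and $E=C_K/\langle\tau\rangle$. If this genus one curve has no $L$-point, we take $E$ to be its Jacobian.

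\begin{proposition}\label{twist}
Let $\chi$ be the character of $G_L$ given by the sign of its action on $\{3,4,5\}$. Then $E$ is isogenous over $L$ to the twist of $A$ by $\chi$. If $G$ is $F_{20}$, $A_5$ or $S_5$, then $\Ind_L^\Q\chi=\wedge^3\Pi$.
\end{proposition}

\begin{proof}
We have $H^1(E)=W^\tau\otimes H^1(A)$. The line $W^\tau$ is spanned by $(1,-1,0,0,0)$, and $(g,g')\in S_2\times S_3$ acts on it by $\varepsilon(g)\varepsilon(gg')=\varepsilon(g')$. The first claim now follows from the isogeny theorem. The representation of $S_5$ induced from this character of $S_2\times S_3$ is $\wedge^3\Pi$, and the three listed groups are transitive on the cosets of $S_2\times S_3$.
\end{proof}

\begin{remark}
Thus the twist is by the discriminant of the cubic factor. The text of \cite[Section 4]{PR} describes it through the quadratic factor, but the representation used in their root number calculation is $\wedge^3\Pi$. Their explicit twisting element also agrees with ours at $t=1$, $z=-1$, where it equals $-23$, the discriminant of the cubic factor of $x^5+x+1$.
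\end{remark}

Let $\eta$ be the unramified quadratic character of $G_{\Q_2}$, which corresponds to $\Q_2(\sqrt5)$. Let $\Gamma=\Gal(\Q_5(\zeta_3,\sqrt[3]5)/\Q_5)\cong S_3$, and let $\Theta$ be the sum of the three irreducible representations of $\Gamma$. We write $\langle\ ,\ \rangle_p$ for the inner product of representations of $G_{\Q_p}$.

\begin{proposition}\label{formula}
If $\rho$ is a representation of $S_5$, or a quadratic character of $G_\Q$, then
\[
 w(A\otimes\rho)=(-1)^{\langle1,\rho\rangle_\infty+\langle\eta,\rho\rangle_2+\langle\Theta,\rho\rangle_5}.
\]
\end{proposition}

\begin{proof}
This is an instance of Rohrlich's formulas for twists, and we derive it from the values in Section 2. The representation $\rho$ is an integer combination of permutation representations, so we may assume that $\rho=\Ind_F^\Q1$. The left side is then $w(A/F)$.

The first term of the exponent counts the infinite places of $F$. The second counts the primes above $2$ of even residue degree, which are the primes of split multiplicative reduction. At a prime $v\mid5$ of $F$, we have $v(\Delta)\in\{0,4,8\}$ and $v(\Delta)\equiv8e_v\pmod{12}$. Also $q\equiv1$ or $5\pmod{24}$, according as $f_v$ is even or odd. So \eqref{local} is $-1$ exactly when $f_v$ is odd and $3\nmid e_v$, that is, when $G_{F_v}$ maps onto $\Gamma$. The invariants in $\Theta$ of a subgroup of order $1,2,3,6$ have dimension $4,2,2,1$, respectively. By Frobenius reciprocity, the product of the factors above $5$ is $(-1)^{\langle\Theta,\rho\rangle_5}$.
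\end{proof}

\begin{proof}[Proof of parts 3, 4 and 5 of Theorem~\ref{main}]
We evaluate the exponent in Proposition~\ref{formula} modulo $2$, for $\rho=W$ and $\rho=\wedge^3\Pi$. These are real representations of even dimension, with determinants $\varepsilon$ and $\varepsilon^6=1$. For such a representation and any $g\in S_5$,
\begin{equation}\label{det}
 (-1)^{\dim\rho^g}=\det\rho(g).
\end{equation}
So the infinite place contributes $\sign(D)$ for $W$, and $1$ for $\wedge^3\Pi$.

\emph{Suppose $p\in\{2,5\}$ has only one prime of $K$ above it.} The decomposition group is solvable and transitive, so it lies in $F_{20}$ and contains its subgroup $C_5$. Only $\rho^{C_5}$ can contribute, because $\eta$ and $\Theta$ factor through groups of order prime to $5$. We have $W^{C_5}=0$. Label the five letters by $\Z/5\Z$. The space $(\wedge^3\Pi)^{C_5}$ is spanned by the sums over the orbits of the triples $\{-1,0,1\}$ and $\{-2,0,2\}$, and $x\mapsto-x$ negates both sums. Hence this space is the sum of the two conjugate characters of $F_{20}$ of order $4$. Its restriction to the decomposition group contains each real character an even number of times, and has no irreducible constituent of dimension $2$. So $p$ contributes $1$ for both representations.

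This agrees with the stated formulas. At $5$ we have $i_K=0$ and $e_v\ne3$. If $2$ is inert, then $D$ is a square in $\Q_2$, and all the terms at $2$ vanish. If $2$ is totally ramified, then $K_v\cong\Q_2(\sqrt[5]2)$, so $\delta_K=1$ and $v$ is counted once in each of $m_K$ and $n_K$.

\emph{Suppose there are several primes above $2$.} The character $\eta\varepsilon$ corresponds to $\Q_2(\sqrt{5D})$, so
\[
 \langle\eta,W\rangle_2=\langle\eta\varepsilon,\Pi\rangle_2-\langle\eta\varepsilon,1\rangle_2
 =\#\{v\mid2:\sqrt{5D}\in K_v\}-\delta_K.
\]
On $G_{\Q_2}$ we can write $\Pi=1\oplus1\oplus U$ with $\dim U=3$. Then $\wedge^3\Pi=\varepsilon\oplus(\wedge^2U)^{\oplus2}\oplus U$, and so
\[
 \langle\eta,\wedge^3\Pi\rangle_2\equiv\langle\eta,\varepsilon\rangle_2+\langle\eta,\Pi\rangle_2
 =\delta_K+\#\{v\mid2:f_v\text{ is even}\}\pmod2.
\]

\emph{Suppose there are several primes above $5$.} The ramification is then tame. Let $\gamma\in S_5$ generate inertia, and let $\Phi$ be a Frobenius element, so that $\Phi\gamma\Phi^{-1}=\gamma^5$. The nonreal eigenvalues of $\Phi$ on $\rho^\gamma$ come in pairs. Thus the total multiplicity in $\rho$ of the two characters of $\Gamma$ has the parity of $\dim\rho^\gamma$. By \eqref{det}, it is even for $\wedge^3\Pi$, and it is odd for $W$ exactly when $\gamma$ is odd.

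The $2$-dimensional representation of $\Gamma$ can occur only if $3$ divides the order of $\gamma$. In that case $\Phi$ lies in $S_2\times S_3$ and inverts the $3$-cycle, so $\Phi^2=1$. The multiplicity is therefore the multiplicity of $\zeta_3$ as an eigenvalue of $\gamma$. If $\gamma$ is a $3$-cycle, its eigenvalues on $\Pi$ are $1,1,1,\zeta_3,\zeta_3^2$, and the multiplicity is $1$ for $W$ and $3$ for $\wedge^3\Pi$. If $\gamma$ has order $6$, its eigenvalues on $\Pi$ are $1,1,-1,\zeta_3,\zeta_3^2$, and the multiplicities are $0$ and $1$. In total,
\[
 \langle\Theta,W\rangle_5\equiv i_K,\qquad \langle\Theta,\wedge^3\Pi\rangle_5\equiv\#\{v\mid5:e_v=3\}\pmod 2.
\]
With \eqref{H1} and Proposition~\ref{twist}, this proves part 4 and the first formula of part 3.

Now let $G$ be dihedral or cyclic, and put $D_0=1$ in the cyclic case. Then $D$ is a square, $\delta_K=i_K=0$, and there are $0$ or $2$ primes above $2$ of even residue degree. So $w(A\otimes V)=w(J/\Q)=1$ by part 4. The field $L$ is conjugate to $K$, and $\chi$ is the restriction of the character $\chi_0$ of $\Q(\sqrt{D_0})$. Hence $\Ind_L^\Q\chi=\chi_0\otimes\Pi=\chi_0\oplus V$, and $w(E/L)=w(A\otimes\chi_0)$. The three terms in Proposition~\ref{formula} record whether $D_0>0$, whether $D_0\equiv5\pmod8$, and whether $5\nmid D_0$. This gives the rest of part 3.

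Having a rational $p$-isogeny is preserved by isogeny and by quadratic twist. So the parity theorem of Section 2 applies with $p=3$ and $p=5$ to $E/L$, $A^D/K$ and $A^D/\Q$. The case of $J$ follows from the isogeny in Proposition~\ref{map}.
\end{proof}

\begin{remark}
The formulas agree with the computations in \cite{PR}. For $\Q(\sqrt[5]{18})$ we have $\delta_K=m_K=1$, and for $x^5-5x+12$ we have $D_0=-40$. Both give $w(E/L)=1$, and the rank found there is $2$ in both cases. For $t=-45/4$, the number $5D$ is a square, $5$ is totally ramified, and the primes above $2$ have $e_v=1$ and $4$. So $\delta_K=1$, $m_K=0$ and $w(E/L)=-1$, as they report.
\end{remark}

\section{Number fields with seven trinomials}

For an element $s$ of a field $F$ of characteristic zero, let
\[
 \mathcal K(s)=F[x]/(x^5-5sx+4s).
\]
This trinomial has $t=-3125s/256$ and discriminant $5\cdot400^2s^4(1-s)$. Put
\[
 j(\mu)=\frac{64(4-3\mu)^3}{\mu^2(1-\mu)}=1728+\frac{64(8-9\mu)^2}{\mu^2(1-\mu)}.
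\]
This is the $j$-invariant of $y^2=x^3+2x^2+\mu x$, and the quotient of that curve by $(0,0)$ has $j$-invariant $j(1-\mu)$. The next proposition attaches a trinomial to this $2$-isogeny, and shows that the algebra it defines depends only on $j(\mu)$. It is a form of the link between quintics and $5$-torsion found by Hermite and Klein. See Goins \cite{Goins} for a version with $\Q$-curves, and \cite{KK} for Bring's curve as a modular curve of level $10$.

\begin{proposition}\label{hermite}
If $\mu\in F$ and $\mu\notin\{0,1,1/2,4/3,8/9\}$, then
\[
 \mathcal K(4\mu(1-\mu))\cong F[r]/\bigl(r^3(r^2+5r+40)-j(\mu)\bigr).
\]
\end{proposition}

\begin{proof}
The map $x\mapsto s=x^5/(5x-4)$ is branched only over $0,1,\infty$, with cycle types $(5)$, $(2,1,1,1)$, $(4,1)$. The map
\[
 r\mapsto r^3(r^2+5r+40)=1728+(r-3)(r^2+4r+24)^2
\]
is branched only over $0,1728,\infty$, with cycle types $(3,1,1)$, $(2,2,1)$, $(5)$. Pull these back to the $\mu$-line by $s=4\mu(1-\mu)=1-(1-2\mu)^2$ and by $j(\mu)$. Away from the excluded values we get two \'etale covers of degree $5$, defined over $\Q$, whose fibers are the two algebras. In both covers the monodromy is a $5$-cycle at $\mu=0$ and at $\mu=1$, has type $(2,2,1)$ at $\mu=\infty$, and is trivial at every other point.

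Over $\Qb$ there is only one such cover. Indeed, we may take the monodromy at $0$ to be $\sigma=(12345)$. After conjugating by a power of $\sigma$, the monodromy $\sigma'$ at $\infty$ fixes $5$. If $\sigma'$ is $(12)(34)$ or $(14)(23)$, then $\sigma\sigma'$ has a fixed point and is not a $5$-cycle. So $\sigma'=(13)(24)$. The centralizer of $\langle\sigma,\sigma'\rangle$ in $S_5$ is trivial, so the isomorphism between the two covers is unique. It is therefore defined over $\Q$, and we take fibers at $\mu$.
\end{proof}

The seven trinomials come from the seven $2$-isogenies that connect the eight curves in the isogeny class of $y^2=x(x-c^2)(x+d^2)$. We give the calculation directly.

\begin{proof}[Proof of Theorem~\ref{seven}]
Put $S(k)=4k^2(1-k^2)$ and $k^*=(1-k)/(1+3k)$. For $\mu=1-k^2$ we have
\[
 4\mu(1-\mu)=S(k),\qquad j(\mu)=\frac{64(1+3k^2)^3}{k^2(1-k^2)^2}.
\]
The identities
\[
 1+3k^{*2}=\frac{4(1+3k^2)}{(1+3k)^2},\qquad k^*(1-k^{*2})=\frac{8k(1-k^2)}{(1+3k)^3}
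\]
show that $k$ and $k^*$ give the same value of $j$. The involution $k\mapsto k^*$ preserves the set $\{0,\pm1,\pm1/3,\infty\}$. For rational $k$ outside this set, Proposition~\ref{hermite} gives
\begin{equation}\label{three}
 \mathcal K(S(k))\cong\mathcal K(S(k^*))\cong\mathcal K(S((-k)^*)).
\end{equation}

First take $k=1/(c^2-d^2)$, which is finite and satisfies $|k|>1$. Then
\[
 k^*=\frac{c^2-1}{c^2+1},\qquad(-k)^*=\frac{d^2-1}{d^2+1},
\]
and the three values of $S$ in \eqref{three} are $s_0$, $s_1(c)$ and $s_1(d)$. Next take $k=2z/(1+z^2)$ with $z=c$ or $d$. This is allowed, because $z\ne0,\pm1$ and $z^2\pm6z+1$ has no rational root. Now $k^*=(1-z)^2/(1+6z+z^2)$, and the three values are $s_1(z)$, $s_2(z)$ and $s_2(-z)$. Hence the seven algebras are isomorphic.

At $(c,d)=(3/5,4/5)$, the seven values of $t$ are
\[
 \frac{3^25^9}{7^4},\quad-\frac{3^25^7}{17^4},\quad-\frac{3^45^7}{41^4},\quad-\frac{3\cdot5^6}{31^4},\quad\frac{3\cdot5^6}{7^4},\quad-\frac{3^45^6}{161^4},\quad\frac{3^85^6}{79^4}.
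\]
So the seven functions on the circle are distinct, and the trinomials are inequivalent for all but finitely many $(c,d)$.

The fifth value belongs to $x^5+75x+105$. This polynomial is Eisenstein at $3$ and $5$, and modulo $2$ it is $(x^2+x+1)(x^3+x^2+1)$. Let $\mathcal U$ be the set of rational points on the circle that lie in small $2$-adic and $5$-adic neighborhoods of $(3/5,4/5)$. By Krasner's lemma, the algebra $K$ attached to a point of $\mathcal U$ is totally ramified at $5$, and unramified at $2$ with residue degrees $2$ and $3$. So $K$ is a field and $G=S_5$. Since $1-S(k)$ is a square, so is $5D$. Thus $D>0$, $\delta_K=1$ and $n_K=2$, and $w(J/\Q)=-1$ by Theorem~\ref{main}.

To bound the rank, make the same construction over the function field of the circle. The seven points on the resulting twist of $B$ give distinct nonconstant maps $P_i:Z\to B$ from a curve $Z/\Qb$. A plane meets $B$ in at most six points, so four of the $P_i$, say $P_1,\dots,P_4$, are not coplanar in $\P^3(\Qb(Z))$. Let $\kappa$ be the canonical class, and suppose that $\sum_{i\le4}n_i[6P_i-\kappa]=0$ with $n_i\in\Z$. Pulling back the invariant differentials of the Jacobian gives $\sum n_iP_i^*\omega=0$ for all $\omega\in H^0(B,\Omega)$. The functional $\omega\mapsto P_i^*\omega$ is nonzero, and it represents the point $P_i$ in the canonical embedding. Hence all $n_i$ are zero.

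By N\'eron's specialization theorem \cite[Section 11.1]{MW}, these four classes remain independent for $(c,d)$ outside a thin set. Ordered by height, a thin set has density zero \cite[Section 9.7]{MW} and $\mathcal U$ has positive density. So infinitely many $(c,d)$ have all the stated properties. Each field arises from only finitely many of them, because $C_K(\Q)$ is finite \cite{Faltings}.
\end{proof}

\section{Number fields with few trinomials}

Both parts of Theorem~\ref{few} come from the ramified primes of $K$. For local obstructions of this kind on general Galois covers, see K\"onig and Legrand \cite{KL}. The proof of part 2 uses Heath-Brown's $p$-adic determinant method \cite{HB}.

Let $N$ be the Galois closure of $K$, so that $C_K(\Q)\subset B(N)$. Let $g(x)=x^3+2x^2+3x+4$. This cubic is irreducible modulo $3$ and has discriminant $-200$, so its Galois group is $S_3$.

\begin{proposition}\label{ramified}
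Let $p>5$ exactly divide $D$, and let $\p$ be a prime of $N$ above $p$. Then $C_K(\Q)$ meets at most six residue classes of $B$ modulo $\p$. If $C_K(\Q)$ is not empty, then $K\otimes\Q_p$ is the product of a ramified quadratic field and $\Q_p[x]/(g)$.
\end{proposition}

\begin{proof}
The inertia group at $\p$ is generated by a transposition, say $(12)$. It acts on a point of $C_K(\Q)$ by permuting the coordinates $x_i$, and it acts trivially on the residue field. So the reduction of the point is fixed by $(12)$. Since $(1:-1:0:0:0)$ is not on $B$, the reduction lies on the plane $x_1=x_2$, which meets $B$ in at most six points.

The reduction of $x_1$ is nonzero, since the only trinomial with a double root at $0$ is $x^5$. The decomposition group normalizes $(12)$, so $\xi=(x_1+x_2)/2$ lies in $\Q_p$. The numbers $x_i/\xi$ are then the roots of a trinomial over $\Z_p$ that defines $K\otimes\Q_p$ and has a double root at $1$ modulo $p$. Its reduction must be $x^5-5x+4=(x-1)^2g(x)$. As $g(1)=10$ and $g$ is separable modulo $p$, Hensel's lemma finishes the proof.
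\end{proof}

\begin{proof}[Proof of Theorem~\ref{few}]
(1) We use the following refinement of Bhargava's count \cite{Bhargava}, due to Cho and Kim \cite{CK1} and stated in \cite[Section 2]{CK2}. For squarefree $e$, the number of $S_5$-quintic fields with $|D|<X$ and a prescribed splitting type at each $p\mid e$ is
\[
 c_5X\prod_{p\mid e}\nu_p+O_\epsilon(e^2X^{199/200+\epsilon}).
\]
Here $c_5>0$, and $\nu_p$ depends only on $p$ and the type. For the types $(1^2111)$, $(1^212)$, $(1^23)$ we have $\nu_p=\lambda/p+O(1/p^2)$, with $\lambda=1/6$, $1/2$, $1/3$, respectively.

For each $p>5$, Proposition~\ref{ramified} forbids two of these three types. Let $\omega(p)$ be the sum of their densities. By the Chebotarev theorem for $g$, the type with constant $\lambda$ is the permitted one for a proportion $\lambda$ of the primes. Since $1-\frac1{36}-\frac14-\frac19=\frac{11}{18}$, we get
\[
 \sum_{5<p<z}\omega(p)=\frac{11}{18}\log\log z+O(1).
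\]
Selberg's sieve bounds the number of fields with no forbidden type at any prime below $z$ by
\[
 O\Bigl(X\prod_{5<p<z}(1-\omega(p))\Bigr)+O_\epsilon\Bigl(X^{199/200+\epsilon}\sum_{e<z^2}e^{2+\epsilon}\Bigr).
\]
Taking $z=X^{1/2000}$ gives the stated bound. The last claim follows because $100\%$ of quintic fields have $G=S_5$ \cite{Bhargava}.

(2) Fix an integer $m>\max(1,15/\epsilon)$, and put $M=6m-3$. Choose monomials $F_1,\dots,F_M$ that form a basis for the forms of degree $m$ on $B$. Suppose that more than $6m$ points of $C_K(\Q)$ have $H(t)\le Q^{5-\epsilon}$. A nonzero combination of the $F_j$ has at most $6m$ zeros on $B$. So among these points there are $P_1,\dots,P_M$ with $\mathcal D=\det(F_j(P_i))\ne0$. The forms $a^5$ and $b^4$ have degree $20$ and no common zero on $B$, so the absolute logarithmic heights satisfy
\[
 h(P_i)\le\frac{5-\epsilon}{20}\log Q+O(1).
\]

Let $\p\mid Q$ be a prime of $N$, and let $M_1,\dots,M_6$ be the numbers of $P_i$ in the six residue classes of Proposition~\ref{ramified}. In each class, normalize a unit coordinate to be $1$. Since $B$ is smooth at $\p$, the $F_j$ are then power series with integral coefficients in a parameter that takes values in $\p$. Expand $\mathcal D$ by multilinearity in the rows. A term vanishes if two rows from one class use the same power of the parameter. So the normalized determinant has valuation at least
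\[
 \sum_{k=1}^6\binom{M_k}2\ge\frac{M(M-6)}{12}
\]
at $\p$. Each such $\p$ has ramification index $2$, so the product formula gives
\[
 \frac{M(M-6)}{24}\log Q\le m\sum_ih(P_i)+\log M!.
\]
Dividing by $mM/20$, we obtain
\[
 \Bigl(5-\frac{15}{2m}\Bigr)\log Q\le(5-\epsilon)\log Q+O_m(1).
\]
Hence $Q$ is bounded in terms of $\epsilon$. In that case the number of $t\in\Q$ with $H(t)\le Q^{5}$ is also bounded in terms of $\epsilon$.
\end{proof}

Several questions remain open.
\begin{enumerate}
\item Can the restriction on $H(t)$ be removed from part 2 of Theorem~\ref{few}?
\item Do infinitely many quintic fields have eight trinomials? Does any have nine?
\item The number $5D$ is a square for every field in Theorem~\ref{seven}. How many trinomials can occur infinitely often when it is not?
\item Is the number of quintic fields with $|D|<X$ and $C_K(\Q)\neq\emptyset$ bounded by $O(X^\theta)$ for some $\theta<1$?
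\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Bhargava} M. Bhargava, \emph{The density of discriminants of quintic rings and fields}, Ann. of Math. \textbf{172} (2010).

\bibitem{BDH} H. W. Braden and L. Disney-Hogg, \emph{Bring's curve: old and new}, arXiv:2208.13692.

\bibitem{Ces} K. \v{C}esnavi\v{c}ius, \emph{The $p$-parity conjecture for elliptic curves with a $p$-isogeny}, J. Reine Angew. Math. \textbf{719} (2016); arXiv:1207.0431.

\bibitem{CK1} P. J. Cho and H. H. Kim, \emph{Central limit theorem for Artin $L$-functions}, Int. J. Number Theory \textbf{13} (2017); arXiv:1506.07416.

\bibitem{CK2} P. J. Cho and H. H. Kim, \emph{The average of the smallest prime in a conjugacy class}, arXiv:1601.03012.

\bibitem{Cremona} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem{DGH} V. Dimitrov, Z. Gao and P. Habegger, \emph{Uniformity in Mordell--Lang for curves}, Ann. of Math. \textbf{194} (2021).

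\bibitem{Faltings} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983).

\bibitem{Goins} E. H. Goins, \emph{On the modularity of wildly ramified Galois representations}, arXiv:math/0411214.

\bibitem{HB} D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. \textbf{155} (2002).

\bibitem{Hermite} C. Hermite, \emph{Sur la r\'esolution de l'\'equation du cinqui\`eme degr\'e}, C. R. Acad. Sci. Paris \textbf{46} (1858).

\bibitem{KK} M. Kaneko and M. Kuwata, \emph{Bianchi's elliptic quintic curves and several modular function fields of level ten}, arXiv:2510.27395.

\bibitem{Klein} F. Klein, \emph{Vorlesungen \"uber das Ikosaeder und die Aufl\"osung der Gleichungen vom f\"unften Grade}, Teubner, 1884.

\bibitem{KL} J. K\"onig and F. Legrand, \emph{Density results for specialization sets of Galois covers}, J. Inst. Math. Jussieu \textbf{20} (2021).

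\bibitem{KLT} G. Korchm\'aros, S. Lia and M. Timpanella, \emph{A generalization of Bring's curve in any characteristic}, arXiv:2112.10886.

\bibitem{PR} J. Patsolic and J. Rouse, \emph{Trinomials defining quintic number fields}, arXiv:1512.09343.

\bibitem{Rohrlich} D. E. Rohrlich, \emph{Galois theory, elliptic curves, and root numbers}, Compositio Math. \textbf{100} (1996), 311--349.

\bibitem{MW} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem{Topics} J.-P. Serre, \emph{Topics in Galois theory}, 2nd ed., A K Peters, 2008.

\bibitem{Sil} J. H. Silverman, \emph{A uniform bound for rational points on twists of a given curve}, J. London Math. Soc. \textbf{47} (1993).

\bibitem{SW} B. K. Spearman and K. S. Williams, \emph{Pure quintic fields defined by trinomials}, Rocky Mountain J. Math. \textbf{30} (2000).

\bibitem{Zehavi} S. Zehavi, \emph{The Chabauty--Kim dimension inequality via noncommutative Iwasawa theory}, arXiv:2611.18218.

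\end{thebibliography}

\end{document}
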